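\documentclass[aps,amssymb,amsmath,onecolumn]{revtex4}
\newcommand{\br}{{\mathbf r}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\be}{{\mathbf e}}

\begin{document}

\title{Power-law visit statistics for branching random walks with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multiplying population that is carried away by a drift may visit a region $V$ only a finite number $n_V$ of times. We obtain the exact tail of $n_V$ in this regime, in any dimension $d$ and for general displacement and offspring laws. Below the instability threshold, $\Pr(n_V>N)\sim CN^{-\gamma}(\ln N)^{-\gamma(d-1)/2}$. We give $\gamma$ by a geometric construction, and $C$ as a function of the number of generations observed. At the threshold the tail is $C/[N(\ln N)^{d-1}]$, with an explicit amplitude that involves only the mean of the offspring law. A Bessel function describes the crossover. Stationary moments of order larger than $\gamma$ are thus infinite, even when the collision density is finite.
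\end{abstract}
\maketitle

Let a particle fly between random collision points, and be replaced at each of them by $k$ independent copies of itself, with mean $\langle k\rangle=\nu>1$. Such walks describe neutron chains and growing populations~\cite{harris,pazsit}. If the flights are biased, as for a population in a stream, growth competes with advection. Up to a threshold $\nu_c>1$ the population may grow without bound and nonetheless leave every bounded region for good (see~\cite{gm} for lattice walks). A detector $V$ then records a finite number $n_V$ of collisions, and one would like to know how often this count is large.

Zoia, Dumonteil and Mazzolo~\cite{zdm} derived a nonlinear Feynman-Kac equation for the generating function of $n_V$. They expressed the stationary moments, when these exist, through the collision density (see also~\cite{zdmm}), but the distribution remained undetermined. Later tail estimates for bounded regions address unbiased walks~\cite{ahj,as,lai}. With a drift, the closest results known to us are one-dimensional. For walks killed at a barrier, Maillard~\cite{maillard} and A\"{\i}d\'ekon, Hu and Zindy~\cite{ahz} found that the number of killed particles has a power tail, whose exponent is a ratio of two roots, and which becomes $1/(N\ln^2N)$ at the threshold. Without killing, Chen and Mallein~\cite{cm} obtained a $1/N$ tail for the births on a half-line of binary branching Brownian motion at the threshold, and remarked that larger drifts could be treated similarly.

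In this Letter we determine the tail of $n_V$, amplitude included, for all $1<\nu\le\nu_c$ and in all dimensions. The main results are Eq.~\eqref{main1}, which holds below the threshold and also covers a finite number of generations, and Eq.~\eqref{main2}, which holds at and near the threshold. As in~\cite{ahz}, large counts come from a rare excursion against the drift, followed by growth on the way back. For $d\ge2$ the returning population mostly misses the detector, and this changes the form of the tail.

{\em Feynman-Kac formulas.} Displacements $\Delta\in{\mathbb R}^d$ are independent, with density $f$. Set
\[
TF(\br)=\langle F(\br+\Delta)\rangle,\qquad \phi(\bc)=\langle e^{-\bc\cdot\Delta}\rangle,\qquad f_\bc(\Delta)=e^{-\bc\cdot\Delta}f(\Delta)/\phi(\bc).
\]
We assume throughout that $\langle\Delta\rangle\ne0$, that the set $\{\phi<\infty\}$ is open, that $\phi\to\infty$ as $|\bc|\to\infty$, and that each $f_\bc$ is in $L^p$ for some $p>1$. Gaussian and biased exponential flights are included. Then $\phi$ is strictly convex with compact sublevel sets, and we put $\nu_c=1/\min\phi>1$. The region $V$ is a Borel set of positive volume, with indicator $V(\br)$. It is bounded, except that for $d=1$ it may extend to infinity against the drift.

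Let $Z_n(\br)$ be the number of collisions in $V$ up to generation $n$ for a walker emitted at $\br$, with $Z_0=0$ and $Z=Z_\infty$. Thus $n_V=Z_n(\br_0)$, where the source $\br_0$ is fixed. Conditioning on the first collision gives, in law,
\begin{equation}
Z_{n+1}(\br)=V(\br')+\sum_{i=1}^kZ_{n,i}(\br'),\qquad \br'=\br+\Delta,
\label{rec}
\end{equation}
with independent copies $Z_{n,i}$. If $G$ is the generating function of $k$, the function $u_\lambda(\br)=1-\langle e^{-\lambda Z(\br)/N}\rangle$ therefore obeys the equation of~\cite{zdm},
\begin{equation}
u_\lambda=T\big[1-e^{-\lambda V/N}G(1-u_\lambda)\big].
\label{FK}
\end{equation}
We shall also need a version of the moment formula of~\cite{zdm} in which powers are replaced by $\chi(x)=(x-1)_+$. Equation~\eqref{rec} gives $\langle\chi(Z_{n+1}/N)\rangle=T[\nu\langle\chi(Z_n/N)\rangle+g_n]$, whence, for finite $n$,
\begin{equation}
\langle\chi(Z_n/N)\rangle=\sum_{j=1}^n\nu^{j-1}T^jg_{n-j},\qquad
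g_n=\Big\langle\chi\Big(\frac{V+\sum_iZ_{n,i}}N\Big)-\sum_i\chi\Big(\frac{Z_{n,i}}N\Big)\Big\rangle .
\label{lin}
\end{equation}
Treating the defect $g_n$ as a source is the idea of implicit renewal theory~\cite{goldie,joc}.

Our main tool is the local limit theorem. Let ${\mathbf m}_\bc$ be the mean of $f_\bc$, and let ${\cal N}_t$ be the centered Gaussian density with $t$ times its covariance. For every $M$ and all $j$ beyond some $j_0$, with $\bar\br=\br-j{\mathbf m}_\bc$,
\begin{equation}
|f_\bc^{*j}(\br)-{\cal N}_j(\bar\br)|\le Cj^{-d/2-1}(1+|\bar\br|)\big(1+|\bar\br|/\sqrt j\big)^{-M}.
\label{llt}
\end{equation}
This follows from the nonuniform Edgeworth expansion (Theorem 19.2 of~\cite{br}), whose first correction is odd in $\bar\br$. That theorem requires finite moments and an integrable power of the characteristic function, which the Hausdorff-Young inequality provides. Below, $C$ denotes constants independent of $N$, $n$ and $\br$.

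{\em Tail exponent.} Fix $1<\nu<\nu_c$. The set ${\cal K}=\{\bc:\nu\phi(\bc)\le1\}$ is a smooth, strictly convex body that does not contain the origin. We define
\begin{equation}
\gamma=\max\{t:{\cal K}\cap t{\cal K}\ne\emptyset\}>1,\qquad \delta=(d-1)/2,
\label{gamma}
\end{equation}
and assume, up to Eq.~\eqref{main1}, that $\langle k^\gamma\ln^{\gamma\delta}(k+3)\rangle<\infty$.

By maximality, ${\cal K}$ and $\gamma{\cal K}$ have disjoint interiors. They touch at a single point $\bb=\gamma\ba$, with $\nu\phi(\ba)=\nu\phi(\bb)=1$, and their outer normals there are opposite. Since ${\mathbf m}_\bc=-\nabla\ln\phi(\bc)$, the vectors ${\mathbf m}_\ba$ and ${\mathbf m}_\bb$ are antiparallel. Strict convexity along the ray through $\ba$ gives $\nu\phi(q\ba)<1$ for $1<q<\gamma$, and $\mu_\ba>0>\mu_\bb$, where $\mu_\bc=\ba\cdot{\mathbf m}_\bc$.

We can therefore choose linear coordinates $\br=(h,y)$, with $h=\ba\cdot\br$ and $y\in{\mathbb R}^{d-1}$, in which $y$ has zero mean under both $f_\ba$ and $f_\bb$. Densities and volumes are taken in these coordinates (for $d=1$, $y$ is absent). Put
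\[
v(\br)=e^hV(\br)\le Ce^{-|\br|},\qquad v_0=\int v\,d\br,
\]
and define $L\to\infty$ by $N=e^LL^{-\delta}$.

For $\bc=\ba,\bb$ we have $\nu^jf^{*j}(\br)=e^{\bc\cdot\br}f_\bc^{*j}(\br)$. Let $\omega_\bc(\eta,t)$ be the centered Gaussian density on ${\mathbb R}^{d-1}\times{\mathbb R}$ whose covariance is that of $(y,1-h/\mu_\bc)$ under $f_\bc$, divided by $|\mu_\bc|$. By Eq.~\eqref{llt}, locally uniformly in $(\eta,t)$,
\begin{equation}
L^{d/2}f_\bc^{*j}(h,\sqrt L\eta)\to\frac{\omega_\bc(\eta,t)}{|\mu_\bc|}
\quad\text{for}\quad h=L\,{\rm sgn}\,\mu_\bc+O(1),\quad j=\frac L{|\mu_\bc|}+t\sqrt L .
\label{gauss}
\end{equation}

{\em Moment bounds.} The mean count is
\[
\langle Z_n(\br)\rangle=\nu^{-1}e^{-h}\sum_{j=1}^n\int f_\ba^{*j}(\br'-\br)v(\br')d\br'.
\]
The integrals with $j<j_0$ decay exponentially in $|\br|$. For $j\ge j_0$, Eq.~\eqref{llt} gives $f_\ba^{*j}(h,y)\le Cj^{-d/2}(1+|h-j\mu_\ba|/\sqrt j)^{1-M}$. The sum of these bounds is at most $C(1+|h|)^{-\delta}$, and for large positive $h$ it is carried by $j=h/\mu_\ba+O(\sqrt h)$. Hence $\langle Z_n(\br)\rangle\le Cm(h)$, where
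\[
m(h)=e^{-h}(1+|h|)^{-\delta}.
\]
Moreover, along any sequence with $h+L\to x$, $y/\sqrt L\to\eta$ and $(n-L/\mu_\ba)/\sqrt L\to t\in(-\infty,+\infty]$, Eq.~\eqref{gauss} gives
\begin{equation}
\frac{\langle Z_n(\br)\rangle}N\to e^{-x}\kappa(\eta,t),\qquad
\kappa(\eta,t)=\frac{v_0}{\nu\mu_\ba}\int_{-\infty}^t\omega_\ba(-\eta,t')dt'.
\label{mean}
\end{equation}

Let now $1<q<\gamma$. From $m(h+h')\le m(h)e^{-h'}(1+|h'|)^\delta$, tilting by $q\ba$, we get
\begin{equation}
(\nu T)^jm^q\le C(1+j)^{q\delta}[\nu\phi(q\ba)]^j\,m^q,
\label{contr}
\end{equation}
which is summable in $j$. For independent $Y_0,\dots,Y_k\ge0$ and $p=\lceil q\rceil$ we use the standard inequality (cf.~\cite{joc})
\[
\Big\langle\Big(\sum_iY_i\Big)^q\Big\rangle\le\sum_i\langle Y_i^q\rangle+(k+1)^q\max_i\langle Y_i^{p-1}\rangle^{q/(p-1)} .
\]
It follows by expanding the $p$-th power, using the subadditivity of $x^{q/p}$, and applying Jensen's inequality to the sum of the mixed terms. Suppose that $\langle Z_n^{p-1}\rangle\le Cm^{p-1}$. Since $V\le Cm$, Eq.~\eqref{rec} then gives $\langle Z_{n+1}^q\rangle\le T[\nu\langle Z_n^q\rangle+Cm^q]$. Iterating with Eq.~\eqref{contr}, we obtain by induction on $p$
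\begin{equation}
\langle Z_n(\br)^q\rangle\le Cm(h)^q,\qquad 1\le q<\gamma,\quad n\le\infty .
\label{mom}
\end{equation}

This bound turns Eq.~\eqref{mean} into a limit law. For a walker emitted at the origin, let $\br_i=(h_i,y_i)$ be the positions of the particles leaving the collisions of generation $j$. The nonnegative martingale $\sum_ie^{-h_i}$ has an almost sure limit $W$~\cite{biggins}, whose tail is studied in~\cite{liu,crm}.

Fix $j$. The first $j$ generations contribute a vanishing amount to $Z_n(\br)/N$, and the remainder is $\sum_iZ_{n-j,i}(\br+\br_i)/N$. By Eq.~\eqref{mean}, its conditional mean given the $\br_i$ tends to $e^{-x}\kappa\sum_ie^{-h_i}$. For $1<q<\min(2,\gamma)$, independent centered variables satisfy $\langle|\sum Y_i|^q\rangle\le2\sum\langle|Y_i|^q\rangle$~\cite{vbe}. The $q$-th absolute moment of the fluctuation about the conditional mean is thus at most $CN^{-q}(\nu T)^jm^q$. By Eq.~\eqref{contr} this vanishes as $j\to\infty$, uniformly along the sequence. Therefore
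\begin{equation}
Z_n(\br)/N\to e^{-x}\kappa(\eta,t)\,W\quad\text{in law}.
\label{law}
\end{equation}
By Eq.~\eqref{mom}, $\langle W\rangle=1$ and $\langle W^q\rangle<\infty$ for $q<\gamma$.

{\em Behavior below the threshold.} We observe the walk up to a generation $n=n(N)\le\infty$ such that
\begin{equation}
\frac{n-(\mu_\ba^{-1}+|\mu_\bb|^{-1})\ln N}{\sqrt{\ln N}}\to\xi\in(-\infty,+\infty].
\label{xi}
\end{equation}
Equation~\eqref{lin} extends to $n=\infty$, because $\chi(x)\le x^q$ and Eqs.~\eqref{contr} and~\eqref{mom} make the remainder of the iteration vanish. Let ${\cal M}_L$ be the image of the measure $f_\bb^{*j}(\br-\br_0)d\br$ on pairs $(\br,j)$ under
\[
x=h+L,\qquad \eta=y/\sqrt L,\qquad t=(j-L/|\mu_\bb|)/\sqrt L .
\]
With $g_{n-j}=0$ for $j>n$, Eq.~\eqref{lin} reads
\begin{equation}
\nu e^{\gamma(L+h_0)}\langle\chi(Z_n(\br_0)/N)\rangle=\int e^{\gamma x}g_{n-j}(\br)\,d{\cal M}_L .
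\label{int}
\end{equation}
By the renewal theorem for random walks with nonzero mean~\cite{feller}, the ${\cal M}_L$-mass of a unit slab in $x$ is uniformly bounded, and for a fixed slab it tends to $1/|\mu_\bb|$. Together with Eq.~\eqref{gauss}, this shows that on bounded ranges of $x$ the measure ${\cal M}_L$ converges weakly to $|\mu_\bb|^{-1}\omega_\bb\,dx\,d\eta\,dt$.

We next show that large $|x|$ does not contribute. Choose $q$ with $\max(1,\gamma-1)<q<\gamma$. For $Y,Y'\ge0$,
\[
0\le\chi(Y+Y')-\chi(Y)-\chi(Y')\le\min(Y,Y'){\mathbf 1}_{Y+Y'>1}\le2^q(Y^qY'+YY'^q).
\]
We add the $k+1$ independent terms in $g_n$ one at a time, noting that $\chi(V/N)=0$, and use Eq.~\eqref{mom}. Combining the result with the bound $\chi(x)\le x$ gives
\begin{equation}
0\le g_n(\br)\le C\big\langle\min\{[\bar k\theta(x)]^{q+1},\bar k\theta(x)\}\big\rangle,
\label{dom}
\end{equation}
where $\bar k=k+3$ and $\theta(x)=e^{-x}(1+|x|)^\delta\ge m(h)/N$. If $e^{x_k}=\bar k\ln^\delta\bar k$, then $\bar k\theta(x_k+x)\le C\theta(x)$. Since $1<\gamma<q+1$, the suprema over unit slabs of $e^{\gamma x}$ times the right-hand side of Eq.~\eqref{dom} have a sum at most $C\langle e^{\gamma x_k}\rangle$. This is finite by our assumption on $k$, so the range $|x|>X$ is negligible in Eq.~\eqref{int} as $X\to\infty$, uniformly in $L$.

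On bounded ranges of $x$ the integrand is bounded. By Eq.~\eqref{law} and the uniform integrability supplied by Eq.~\eqref{mom}, $g_{n-j}(\br)$ converges locally uniformly to ${\cal R}(e^{-x}\kappa(\eta,\xi-t))$, where
\[
{\cal R}(s)=\Big\langle\chi\Big(s\sum_{i=1}^kW_i\Big)-\sum_{i=1}^k\chi(sW_i)\Big\rangle
\]
and the $W_i$ are independent copies of $W$. The expression being averaged is nonnegative, so we may integrate over $x$ first:
\[
\int e^{\gamma x}{\cal R}(\kappa e^{-x})dx=\frac{H\kappa^\gamma}{\gamma(\gamma-1)},\qquad
H=\Big\langle\Big(\sum_{i=1}^kW_i\Big)^\gamma-\sum_{i=1}^kW_i^\gamma\Big\rangle .
\]
Here $H<\infty$ by Eq.~\eqref{dom}, and $H>0$ because $\gamma>1$, $\Pr(k\ge2)>0$ and $\langle W\rangle=1$. Thus $e^{\gamma L}\langle\chi(Z_n(\br_0)/N)\rangle\to C_\xi/(\gamma-1)$, with $C_\xi$ as written below.

Replacing $N$ by $\lambda N$ leaves $\xi$ unchanged, so that
\[
e^{\gamma L}\big\langle(Z_n(\br_0)/N-\lambda)_+\big\rangle\to C_\xi\lambda^{1-\gamma}/(\gamma-1).
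\]
These functions are convex in $\lambda$, hence their right derivatives converge too. At $\lambda=1$ we obtain our first result: {\em for $1<\nu<\nu_c$ and $n$ as in Eq.~\eqref{xi}, as $N\to\infty$,}
\begin{equation}
\boxed{\;\Pr(n_V>N)\sim\frac{C_\xi}{N^\gamma(\ln N)^{\gamma(d-1)/2}},\qquad
C_\xi=\frac{He^{-\gamma h_0}}{\gamma\nu|\mu_\bb|}\int\omega_\bb(\eta,t)\,\kappa(\eta,\xi-t)^\gamma\,d\eta\,dt .\;}
\label{main1}
\end{equation}

The tail at level $N$ is therefore built up in a window of about $\sqrt{\ln N}$ generations. The stationary count corresponds to $\xi=\infty$, where the integral is Gaussian. If $Q_\bc$ is the covariance of $y$ under $f_\bc$, divided by $|\mu_\bc|$, then
\[
C_\infty=\frac{He^{-\gamma h_0}}{\gamma\nu|\mu_\bb|}
\left[\frac{v_0}{\nu\mu_\ba\sqrt{\det(2\pi Q_\ba)}}\right]^\gamma\frac1{\sqrt{\det(1+\gamma Q_\ba^{-1}Q_\bb)}},
\]
the determinants being $1$ for $d=1$. For $\gamma=2$, $H$ is simply $\langle k(k-1)\rangle$.

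Equation~\eqref{main1} also decides when the stationary moments of~\cite{zdm} exist in this setting: $\langle n_V^q\rangle$ is finite if and only if $q<\gamma$, or $q=\gamma$ and $\gamma(d-1)>2$. High moments diverge even if $k$ is bounded.

{\em Behavior at the threshold.} We now take $\nu=\nu_ce^{-\epsilon}$. The offspring law may depend on $N$, provided that
\begin{equation}
\epsilon\ge0,\qquad\epsilon\ln^2N\to\alpha\in[0,\infty),\qquad\sup_N\langle k^{1+\beta}\rangle<\infty\ \text{ for some }\beta\in(0,1].
\label{window}
\end{equation}
A fixed law with $\nu=\nu_c$ is the case $\epsilon=0$. It suffices to argue along subsequences on which $G$ converges uniformly on $[0,1]$ to some $G_*$, necessarily of mean $\nu_c$, because the result will not depend on $G_*$.

Let $\ba$ now be the minimizer of $\phi$, so that $f_\ba$ has zero mean. Choose coordinates $(h,y)$, with $h=\ba\cdot\br$, in which its covariance is $\sigma^2$ times the identity, and define $v$ and $v_0$ as before. This time we set $N=e^LL^{1-d}$, and again $x=h+L$. We shall show that the nonlinearity of Eq.~\eqref{FK} acts as an absorbing wall near $x=0$, a picture familiar from traveling fronts~\cite{bd}.

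Fix $\lambda>0$, on which constants may depend. Put $P_0F(\br)=\int f_\ba(\Delta)F(\br+\Delta)d\Delta$, $P=e^{-\epsilon}P_0$ and
\[
w_\lambda=(\nu/\lambda)Ne^hu_\lambda=(\nu/\lambda)L^{1-d}e^xu_\lambda .
\]
The function $B(u)=G(1-u)-1+\nu u$ satisfies $0\le B(u)\le Cu^{1+\beta}$. Equation~\eqref{FK} becomes $w_\lambda=P(w_\lambda+v-D)$, where
\begin{equation}
\begin{gathered}
D=\frac N\lambda e^hB(u_\lambda)+v\Big[1-\frac N\lambda(1-e^{-\lambda/N})G(1-u_\lambda)\Big],\\
0\le D\le CL^{1-d}e^xu_\lambda^{1+\beta}+Cv\,(N^{-1}+u_\lambda).
\end{gathered}
\label{D}
\end{equation}
The probabilities $\pi_n=\Pr(Z_n>0)$ satisfy $\pi_{n+1}\le T\min(1,V+\nu\pi_n)$, and $\nu Te^{-h}\le e^{-h}$. By induction, $\nu\pi_n\le e^{-h}\sup v$. As $u_\lambda\le\pi_\infty$, both $w_\lambda$ and $D$ are bounded at fixed $N$.

Let $S_j$ be the walk with kernel $P$ started at $\br$. It is killed with probability $1-e^{-\epsilon}$ at each step, and all functions vanish once it is killed. Let $\tau_A$ be its first entrance into $\{x<A\}$. Uniformly in the starting point with $x\ge A$, the following hold:

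(i) The mean number of visits to $A+i\le x<A+i+1$ before $\tau_A$ is at most $C(1+i)$, for $i\ge0$.

(ii) The overshoot $A-x(S_{\tau_A})$ has an exponential tail.

\noindent Fact (i) follows from the factorization of the half-line Green function into two ladder-height renewal measures, each bounded on unit intervals~\cite{feller,spitzer}. Fact (ii) follows from (i) by summing over the starting point of the last jump. Optional stopping now gives, for $x\ge A$,
\begin{equation}
w_\lambda(\br)=\Big\langle w_\lambda(S_{\tau_A})+\sum_{j=1}^{\tau_A}(v-D)(S_j)\Big\rangle .
\label{stop}
\end{equation}

We evaluate the contribution of $v$ by the method of images. Let
\[
U(\br)=\sum_{j\ge1}\big[P^jv(\br)-v_0e^{-\epsilon j}{\cal N}_j(0)\big],\qquad
\nabla{\cal G}(\br)=\int_0^\infty e^{-\epsilon t}\,\nabla{\cal N}_t(\br)\,dt .
\]
The function ${\cal G}$ is radial, and $|\nabla{\cal G}|\le C|\br|^{1-d}$. The errors in Eq.~\eqref{llt} add up to at most $C(1+|\br|)^{1-d}$, so the absolute values of the terms of $U$ have a sum at most $C(1+|\br|)$. The function $t\mapsto e^{-\epsilon t}{\cal N}_t(\br)$ is unimodal with maximum $O(|\br|^{-d})$, which bounds the cost of replacing its sum by its integral. After integration against $v$ we get, uniformly in $\epsilon$,
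\[
U(\br)=v_0{\cal G}(\br)+c_\epsilon+O(|\br|^{1-d}),\qquad|\br|\ge1,
\]
with $c_\epsilon$ independent of $\br$. Let $\be=(1,0)$ and $\Phi(\br)=U(\br)-U(\br+2L\be)$. Then $|\Phi|\le CL$ everywhere, and for $|x|\le L/2$
\begin{equation}
\Phi=v_0[{\cal G}(L-x,y)-{\cal G}(L+x,y)]+O(L^{1-d})=O\big((1+|x|)L^{1-d}\big).
\label{image}
\end{equation}
Furthermore $\Phi=P[\Phi+v-v(\cdot+2L\be)]$, and the image source is supported in $x\le-L+C$. Stopping at $\tau_0$ and using (ii), we find
\[
\Big\langle\sum_{j=1}^{\tau_0}v(S_j)\Big\rangle=\Phi(\br)+O(L^{1-d}),\qquad x\ge0 .
\]

For $x<0$ we have $w_\lambda\le CL^{1-d}$, since $u_\lambda\le1$. Dropping $D$ in Eq.~\eqref{stop} with $A=0$ thus gives $w_\lambda\le\Phi+CL^{1-d}$ for $x\ge0$. With the two bounds on $\Phi$, it follows that $u_\lambda\le Ce^{-x}(1+x_+)^d$ everywhere. We insert this bound, and $u_\lambda\le1$, into Eq.~\eqref{D}. Since $v=e^{x-L}V$ vanishes for $x>L+C$,
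\begin{equation}
D\le CL^{1-d}e^{-\beta|x|/2}.
\label{Dsmall}
\end{equation}
By (i) and (ii), the contribution of $D$ to Eq.~\eqref{stop} is then $O(L^{1-d})$, and
\begin{equation}
w_\lambda=\Phi+O(L^{1-d})\quad\text{uniformly for }x\ge0 .
\label{outer}
\end{equation}

Since $\Phi$ does not depend on $\lambda$, the tail is contained in the error term, and we must examine the layer $x=O(1)$. Define
\[
\varpi(\eta)=\int_0^\infty e^{-\alpha t}{\cal N}_t(1,\eta)\frac{dt}t,\qquad\bar\kappa(\eta)=\frac{2v_0\varpi(\eta)}{\nu_c\sigma^2}.
\]
The function $\varpi$ is the exit density from a half-space of a Brownian motion with transition density ${\cal N}_t$, started at distance $1$ and killed at rate $\alpha$.

Take any $y_L$ with $y_L/L\to\eta$, and consider $u_\lambda(x-L,y_L+y)$ as a function of $(x,y)$. By Eq.~\eqref{FK} these are averages against $f$ of functions bounded by $1$, so they are equicontinuous. By Eqs.~\eqref{image} and~\eqref{outer}, every locally uniform limit point $u$, with values in $[0,1]$, satisfies
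\begin{equation}
u=T[1-G_*(1-u)],\qquad\sup_{x\ge0,\,y}|e^xu-cx|<\infty,\qquad c=\lambda\bar\kappa(\eta).
\label{wave}
\end{equation}
This is the critical fixed-point equation of the smoothing transform~\cite{dl}. We need two properties of it, which we prove directly.

First, the solution is unique for given $c$. If $u$ and $u'$ are two solutions, $F=e^x|u-u'|$ is bounded, and satisfies $F\le P_0F$ and $F\le e^x$. The centered walk reaches $\{x<-A\}$ almost surely, so $F\le e^{-A}$ for every $A$, and $F=0$. By translation invariance $u$ does not depend on $y$, and $e^xu=c\,\psi(x-\ln c)$ for a single function $\psi$, with $\varrho(x)=\psi(x)-x_+$ bounded.

Second, $\psi(x+s)-\psi(x)\to s$ as $x\to+\infty$. Indeed, Eq.~\eqref{wave} and the bound on $B$ show that the bounded function $\varrho-P_0\varrho$ tends to zero at $+\infty$. So does $\varrho-P_0^j\varrho$ for each $j$. On the other hand, $|P_0^j\varrho(x+s)-P_0^j\varrho(x)|$ is at most $\sup|\varrho|$ times the $L^1$ distance between $f_\ba^{*j}$ and its translate by $s\be$. This distance vanishes as $j\to\infty$ by Eq.~\eqref{llt}. Hence $\varrho(x+s)-\varrho(x)\to0$.

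Consider now $E_L=L^{d-1}(w_\lambda-w_1)$. It is uniformly bounded, by Eq.~\eqref{outer} for $x\ge0$ and by $u_\lambda\le1$ for $x<0$. Locally uniformly in $(x,\eta)$, with $\eta=y/L$, it converges to
\[
\nu_c\bar\kappa\,\big[\psi(x-\ln\bar\kappa-\ln\lambda)-\psi(x-\ln\bar\kappa)\big],
\]
which in turn tends to $-\nu_c\bar\kappa(\eta)\ln\lambda$ as $x\to+\infty$.

We subtract Eq.~\eqref{stop} for $w_1$ from that for $w_\lambda$, at $\br=\br_0$. The terms in $v$ cancel. By Eq.~\eqref{Dsmall}, (i) and (ii),
\[
E_L(\br_0)=\langle E_L(S_{\tau_A})\rangle+o_A(1),
\]
where $o_A(1)\to0$ as $A\to\infty$, uniformly in $L>A-h_0$. At fixed $A$, Donsker's theorem shows that the law of $y(S_{\tau_A})/L$ converges to $\varpi(\eta)d\eta$, while the overshoot is tight by (ii). Letting $L\to\infty$ and then $A\to\infty$ gives
\[
E_L(\br_0)\to-\nu_c\ln\lambda\int\bar\kappa\varpi\,d\eta .
\]

We conclude with a Tauberian argument in the manner of de Haan~\cite{dehaan}. The functions
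\[
J(\lambda)=\frac{L^{d-1}e^{-h_0}}\nu\,w_\lambda(\br_0)=\int_0^\infty e^{-\lambda t}NL^{d-1}\Pr(Z(\br_0)>Nt)\,dt
\]
are convex, and $J(\lambda)-J(1)\to-C_*\ln\lambda$, with $C_*=e^{-h_0}\int\bar\kappa\varpi\,d\eta$. Hence $-J'(\lambda)\to C_*/\lambda$. By the continuity theorem for Laplace transforms~\cite{feller}, the measures $tNL^{d-1}\Pr(Z(\br_0)>Nt)dt$ converge vaguely to $C_*dt$. The probability is monotone in $t$, so the densities converge at $t=1$.

It remains to compute $\int\varpi^2d\eta$. By symmetry and the strong Markov property, it is the exit density at $\eta=0$ from distance $2$, namely $2\int_0^\infty e^{-\alpha t}{\cal N}_t(2,0)\,dt/t$. This is the standard integral for the modified Bessel function $K_{d/2}$. We obtain our second result: {\em under the conditions~\eqref{window}, the stationary count satisfies, as $N\to\infty$,}
\begin{equation}
\boxed{\;\Pr(n_V>N)\sim\frac{8v_0e^{-h_0}}{\nu_c\sigma^2}\Big(\frac z{8\pi}\Big)^{d/2}K_{d/2}(z)\,\frac1{N(\ln N)^{d-1}},\qquad z=\frac{2\sqrt{2\alpha}}\sigma ,\;}
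\label{main2}
\end{equation}
{\em the amplitude at $z=0$ being defined by continuity.} In particular, at $\nu=\nu_c$,
\begin{equation}
\Pr(n_V>N)\sim\frac{4\,\Gamma(d/2)}{(4\pi)^{d/2}}\,\frac{v_0e^{-h_0}}{\nu_c\sigma^2}\,\frac1{N(\ln N)^{d-1}} .
\label{crit}
\end{equation}
The offspring law enters only through its mean, and its variance may be infinite. At the threshold $n_V$ is almost surely finite, its mean is finite if and only if $d\ge3$, and all moments of order $q>1$ diverge.

{\em An example.} Consider exponential flights on the line, with mean length $\ell$, directed to the right with probability $(1+s)/2$, where $0<s<1$. Then $\phi(c)=(1-s\ell c)/(1-\ell^2c^2)$, and $\ell a$, $\ell b$ are the roots of $X^2-\nu sX+\nu-1=0$. Hence
\[
\nu_c=\frac2{1+\sqrt{1-s^2}},\qquad\frac{(1+\gamma)^2}\gamma=\frac{\nu^2s^2}{\nu-1}.
\]
For bounded $k$ and $1<\nu<\nu_c$, the mean count is always finite, but its variance is finite only if $\nu^2s^2>9(\nu-1)/2$.

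At the threshold, $a=\sqrt{\nu_c-1}/\ell$ and $\sigma^2=2(\nu_c-1)/(2-\nu_c)$. For $V=[-R,R]$ we have $v_0=2\sinh(aR)$, and for a source at $r_0$ Eq.~\eqref{crit} becomes
\[
\Pr(n_V>N)\sim\frac{2(2-\nu_c)\sinh(aR)\,e^{-ar_0}}{\nu_c(\nu_c-1)\,N}.
\]
For the half-line $V=(-\infty,0]$ and any admissible kernel with drift to the right, $v_0=1$ and the tail is $2e^{-h_0}/(\nu_c\sigma^2N)$. This is the counterpart, for general displacement and offspring laws, of the Brownian tail in~\cite{cm}.

{\em Perspectives.} Equations~\eqref{main1} and~\eqref{main2} describe the cumulative tail. The individual probabilities $\Pr(n_V=N)$ would require a local version of Eq.~\eqref{law}, which we have not proved. Lattice displacements, for which log-periodic amplitudes may appear, and the approach to $\nu_c$ from above are also not covered here.

\end{document}
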